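\documentclass{amsart}

\usepackage{amsthm}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\pow}{\mathscr{P}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CX}{\mathcal{X}}
\newcommand{\analytic}{{\mathbf{\Sigma}_1^1}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\ON}{\mathrm{ON}}
\newcommand{\WO}{\mathrm{WO}}
\newcommand{\Coll}{\mathrm{Coll}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\lh}{\mathrm{lh}}
\newcommand{\ot}{\mathrm{ot}}
\newcommand{\dom}{\mathrm{dom}}
\newcommand{\ran}{\mathrm{ran}}
\newcommand{\rest}{\upharpoonright}

\begin{document}

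\title{Cardinalities Between the Bounded Subsets and the Power Set of $\omega_1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume $\mathsf{ZF + AD}$. There is a set $\CX \subseteq \pow(\omega_1)$ with $|[\omega_1]^{<\omega_1}| < |\CX| < |\pow(\omega_1)|$. Thus determinacy, which proves the continuum hypothesis for sets of reals, refutes its analog at $\omega_1$. The set $\CX$ is an increasing union of $\omega_2$ many sets in bijection with $[\omega_1]^{<\omega_1}$, but it does not inject into $\ON \times [\omega_1]^{<\omega_1}$.

Assume in addition that $V = L(J,\reals)$ for a set of ordinals $J$. Then between $[\omega_1]^{<\omega_1}$ and $\pow(\omega_1)$ there is a strictly increasing sequence of cardinalities of length $\Theta$, and there is a cardinality incomparable with every term of this sequence.
\end{abstract}

\maketitle

\section{Introduction}

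This paper concerns the continuum problem at $\omega_1$ under the axiom of determinacy, $\mathsf{AD}$.

For sets $X$ and $Y$, write $|X| \leq |Y|$ if $X$ injects into $Y$, and $|X| < |Y|$ if in addition $Y$ does not inject into $X$. Write $X \approx Y$ if there is a bijection between them. Let $[\omega_1]^{<\omega_1}$ be the set of increasing countable sequences of countable ordinals. It is in bijection with the set of bounded subsets of $\omega_1$.

Under $\mathsf{AD}$, the perfect set property shows that no cardinality lies strictly between the bounded subsets of $\omega$ and $\pow(\omega)$. The corresponding problem one cardinal higher asks whether any cardinality lies strictly between $[\omega_1]^{<\omega_1}$ and $\pow(\omega_1)$. The bounded subsets are the right lower endpoint here, since $\reals$ already separates $\omega_1$ from $\pow(\omega_1)$.

Much is known below this interval. Woodin \cite{Woodin} showed under $\mathsf{ZF + DC + AD_\reals}$ that there are exactly five uncountable cardinalities at or below $[\omega_1]^\omega$, and that the structure below $[\omega_1]^{<\omega_1}$ is complicated. In studying the J\'onsson property, Chan \cite{Chan-OD} compared wellordered unions of copies of $\reals$ with $\reals \times \kappa$ and with $[\omega_1]^\omega$. Chan and Jackson \cite{CJ-unions} computed such unions in natural models of $\mathsf{AD^+}$ when the copies are quotients by equivalence relations with countable classes. They also found long chains of cardinalities below $\reals \times \omega_1$ in $L(\reals)$ (see \cite{CJ-codes}). Further comparisons involving $[\omega_1]^{<\omega_1}$ and $\pow(\omega_1)$ appear in \cite{CJT-size} and \cite{Chan-size}.

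The two endpoints are known to differ: Chan and Jackson \cite{CJ-first} derived $|[\omega_1]^{<\omega_1}| < |\pow(\omega_1)|$ from $\mathsf{AD}$ by showing that every function from $[\omega_1]^{\omega_1}$ to $\omega_1$ is continuous almost everywhere. No set strictly between the endpoints seems to have been known. The main result is that there is one.

\medskip
\noindent\textbf{Theorem \ref{main}} \textit{$(\mathsf{ZF + AD})$ There is a set $\CX \subseteq \pow(\omega_1)$ with $|[\omega_1]^{<\omega_1}| < |\CX| < |\pow(\omega_1)|$. Moreover, $\CX$ is an increasing union of $\omega_2$ many sets in bijection with $[\omega_1]^{<\omega_1}$, and $\CX$ does not inject into $\ON \times [\omega_1]^{<\omega_1}$.}
\medskip

So there is no perfect set theorem for subsets of $\pow(\omega_1)$ under $\mathsf{AD}$, even if all sets that inject into $\ON \times [\omega_1]^{<\omega_1}$ are regarded as small.

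The set $\CX$ is defined without parameters. The idea is the following. Every countable limit ordinal has cofinality $\omega$, but a function from $\omega_1$ to the countable limit ordinals need not have cofinality $\omega$ uniformly. An unbounded set $A \subseteq \omega_1$ can therefore carry a message in the uniform cofinalities of its elements. The message can be read from $A$, but only modulo the club filter. $\CX$ consists of the sets whose message is a recipe for constructing a tail of the set itself.

The length of the message is an ordinal below $\omega_2$. Section \ref{section generators} shows that once this ordinal is bounded, the members of $\CX$ can be coded injectively by bounded subsets of $\omega_1$. This is what prevents $\pow(\omega_1)$ from injecting into $\CX$. Section \ref{section construction} attaches a member of $\CX$ to each Turing degree, using messages which are unchanged by collapse forcing. Section \ref{section game} uses a game to show that these members cannot all be told apart by a bounded set and an ordinal.

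Several ingredients come from earlier work. Uniform cofinality is a basic invariant in the analysis of measures by Kunen and Jackson (see \cite{Jackson}). The messages are codes for Vop\v{e}nka algebras of models $L[x]$. The use of these algebras on a Turing cone is a technique of Woodin, which is also the main tool of \cite{Chan-OD}. The game adapts Martin's proof of the strong partition property of $\omega_1$. Its consequence, Fact \ref{continuity}, is an analog for the cone measure of the continuity theorem of \cite{CJ-first}. The monotonicity theorem of Chan, Jackson, and Trang \cite{CJT-ae} is used twice.

Section \ref{section chains} shows that the interval is very large in $L(\reals)$. As usual, $\Theta$ is the least nonzero ordinal which is not a surjective image of $\reals$.

\medskip
\noindent\textbf{Theorem \ref{chains}} \textit{Assume $\mathsf{ZF + AD}$ and $V = L(J,\reals)$ for a set of ordinals $J$. There are sets $Y_\beta$, for $\beta < \Theta$, and $Y_*$, all of cardinality strictly between $[\omega_1]^{<\omega_1}$ and $\CX$, such that $|Y_\gamma| < |Y_\beta|$ whenever $\gamma < \beta < \Theta$, and $|Y_*|$ is incomparable with every $|Y_\beta|$.}
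\medskip

As in \cite{CJ-codes}, the chain consists of sums indexed by the reals and exploits the failure of uniformization in $L(J,\reals)$. The argument does not apply under $\mathsf{AD}_\reals$, where only one intermediate cardinality is obtained.

\section{Basic Facts}\label{section basic}

The background theory for the entire paper is $\mathsf{ZF + AD}$. The only form of choice used is countable choice for sets of reals, which follows from $\mathsf{AD}$.

$\reals$ denotes ${}^\omega 2$. Let $\CB = {}^{<\omega_1}2$, and let $\lh(s)$ be the length of $s \in \CB$. The sets $\CB$, $\CB \times \CB$, $\omega_1 \times \CB$, and $[\omega_1]^{<\omega_1}$ are all in bijection. $\WO$ is the set of reals coding wellorderings of subsets of $\omega$, and $\ot(w)$ is the ordertype coded by $w \in \WO$. The boundedness principle states that $\ot$ is bounded below $\omega_1$ on every $\analytic$ subset of $\WO$.

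Let $\mu$ be the club filter on $\omega_1$. The phrase ``almost every'', abbreviated a.e., refers to $\mu$. A cone is a set of the form $\{y \in \reals : x \leq_T y\}$.

\begin{fact}\label{standard}
(Solovay, Martin; see \cite{Chan-intro} and \cite{Jackson})

\noindent (1) $\omega_1$ is regular and is inaccessible in $L[s]$ for every $s \in \CB$.

\noindent (2) $\mu$ is a countably complete normal ultrafilter. The ultrapower of $\omega_1$ by $\mu$ is wellordered in type $\omega_2$.

\noindent (3) $\omega_2$ is measurable. In particular, it is regular and does not inject into $\pow(\omega_1)$.

\noindent (4) Every Turing invariant set of reals contains a cone or is disjoint from a cone. Hence a Turing invariant function into $\reals$, or into ${}^{<\delta}2$ for some $\delta < \omega_1$, is constant on a cone.
\end{fact}

For $F : \omega_1 \rightarrow \omega_1$, let $[F]_\mu < \omega_2$ be the ordinal represented by $F$.

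\begin{fact}\label{coding}
(Martin's good coding system; see \cite{Chan-intro} or \cite{Jackson}) One can assign to each real $v$ a partial function $f_v$ from $\omega_1$ to $\omega_1$ so that the following hold.

\noindent (1) Every total function from $\omega_1$ to $\omega_1$ is $f_v$ for some $v$.

\noindent (2) For all $j,\gamma < \omega_1$, the set $\{v : f_v(j) = \gamma\}$ is Borel.

\noindent (3) If $j < \omega_1$ and $S$ is a $\analytic$ set such that $j \in \dom(f_v)$ for all $v \in S$, then $\{f_v(j) : v \in S\}$ is bounded in $\omega_1$.
\end{fact}

\begin{definition}\label{uniform cofinality}
A function $f : \omega_1 \rightarrow \omega_1$ has uniform cofinality $\omega$ on a set $K \subseteq \omega_1$ if there is a $G : K \times \omega \rightarrow \omega_1$ such that, for each $\alpha \in K$, the sequence $\langle G(\alpha,n) : n \in \omega\rangle$ is strictly increasing with supremum $f(\alpha)$. It has uniform cofinality $\omega$ almost everywhere if this holds for some $K \in \mu$.

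For $C \subseteq \omega_1$, let $[C]^{\omega_1}_*$ be the set of $f : \omega_1 \rightarrow C$ which have uniform cofinality $\omega$ on $\omega_1$ and satisfy $f(\alpha) > \sup f[\alpha]$ for all $\alpha$.
\end{definition}

The next result is proved in \cite{CJT-ae} from the strong partition property of $\omega_1$, which is a theorem of Martin under $\mathsf{AD}$.

\begin{fact}\label{monotonicity}
(Chan, Jackson, and Trang) For every $\Lambda : [\omega_1]^{\omega_1}_* \rightarrow \ON$, there is a club $C$ such that for all $f,g \in [C]^{\omega_1}_*$, if $f(\alpha) \leq g(\alpha)$ for all $\alpha$, then $\Lambda(f) \leq \Lambda(g)$.
\end{fact}

For $x \in \reals$, let $M_x = L_{\omega_1}[x]$. This is a transitive model of $\mathsf{ZFC}$ which depends only on the Turing degree of $x$. Each of its elements is countable in $V$, so generic filters over $M_x$ for its set forcings exist in $V$. If $\alpha < \omega_1$ is infinite and $g$ is $\Coll(\omega,\alpha)$-generic over $M_x$, then $M_x[g] = M_y$ for some real $y$.

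The following is a standard application of a Solovay game.

\begin{fact}\label{domination}
Let $F : \omega_1 \rightarrow \omega_1$. For a cone of $x$, $F(\alpha) < (\alpha^+)^{M_x}$ for all infinite $\alpha < \omega_1$. Consequently, if $C \subseteq \omega_1$ is club, then for a cone of $x$, every uncountable cardinal of $M_x$ belongs to $C$.
\end{fact}

\begin{proof}
Player 1 produces a real $w$ and Player 2 produces a real $w'$. Player 2 wins if and only if either $w \notin \WO$, or else $w' \in \WO$ and $\ot(w') > F(\ot(w))$. By boundedness, Player 1 has no winning strategy. Let $x$ compute a winning strategy for Player 2. If $g$ is $\Coll(\omega,\alpha)$-generic over $M_x$, then $M_x[g]$ contains a code for $\alpha$ and the response of the strategy to this code. Thus $F(\alpha) < \omega_1^{M_x[g]} = (\alpha^+)^{M_x}$. For the second statement, take $F(\alpha) = \min(C \setminus (\alpha + 1))$.
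\end{proof}

\section{Self-Generating Sets}\label{section generators}

For $s \in \CB$, let $\Def(s)$ be the collection of subsets of $\omega_1$ which are definable with parameters over $(L_{\omega_1}[s],\in)$. The canonical wellordering of $L_{\omega_1}[s]$ gives, uniformly in $s$, an enumeration of $\Def(s)$ indexed by $\omega_1$.

For an unbounded $A \subseteq \omega_1$ and $\alpha,\eta < \omega_1$, let $A_\alpha(\eta)$ be the $\eta^{\text{th}}$ element of $A \setminus \alpha$.

\begin{definition}\label{generator}
Let $A \subseteq \omega_1$ be unbounded. A generator for $A$ is a sequence $\langle r_\alpha : \alpha < \omega_1\rangle$ in $\CB$ with the following two properties.

\noindent (G1) Suppose $h : \omega_1 \rightarrow \omega_1$ and $h(\alpha) < \lh(r_\alpha)$ for a.e.\ $\alpha$. Then $r_\alpha(h(\alpha)) = 0$ for a.e.\ $\alpha$ if and only if the function $\alpha \mapsto A_\alpha(h(\alpha))$ has uniform cofinality $\omega$ almost everywhere.

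\noindent (G2) $A \setminus \alpha \in \Def(r_\alpha)$ for a.e.\ $\alpha$.

The size of the generator is the ordinal $[\alpha \mapsto \lh(r_\alpha)]_\mu$. The set $A$ is self-generating if it has a generator, and then $\xi(A)$ denotes the least size of a generator for $A$.

Let $\CX$ be the set of self-generating sets. For $\xi < \omega_2$, let $\CX_\xi = \{A \in \CX : \xi(A) \leq \xi\}$.
\end{definition}

\begin{fact}\label{uniqueness}
Two generators for $A$ of the same size agree almost everywhere.
\end{fact}

\begin{proof}
Otherwise, for a.e.\ $\alpha$, the strings $r_\alpha$ and $r'_\alpha$ of the two generators are distinct and have the same length. Let $h(\alpha)$ be the first place where they differ. Exactly one of $r_\alpha(h(\alpha))$ and $r'_\alpha(h(\alpha))$ is $0$ almost everywhere. This contradicts (G1).
\end{proof}

\begin{fact}\label{absorption}
For each $\xi < \omega_2$, $\CB \times \CX_\xi$ injects into $\CX_\xi$. Also $\CB \times \CX$ injects into $\CX$.
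\end{fact}

\begin{proof}
Let $s \in \CB$ have length $\lambda$ and let $A \in \CX$. Define
$$s * A = \{2 \cdot i : i < \lambda \wedge s(i) = 1\} \cup \{2 \cdot \lambda + 1\} \cup \{2 \cdot \lambda + 2 + \gamma : \gamma \in A\}.$$
The ordinal $\lambda$ is the least $i$ with $2 \cdot i + 1 \in s * A$. Hence $s * A$ determines $s$ and $A$. The sets $s * A$ and $A$ agree on a tail of $\omega_1$, so they have the same generators.
\end{proof}

\begin{fact}\label{pieces are small}
For each $\xi < \omega_2$, $\CX_\xi$ injects into $\CB$.
\end{fact}

\begin{proof}
Let $\xi = [F]_\mu$. By Fact \ref{domination}, there is a sequence of surjections $e_\alpha : \alpha \rightarrow F(\alpha) + 1$, for $\omega \leq \alpha < \omega_1$: take the least such surjections in a suitable $M_x$. For infinite $\alpha$ and $u \in \CB$ with $\lh(u) \leq F(\alpha)$, define $t_\alpha(u) : \alpha \rightarrow 3$ by
$$t_\alpha(u)(\gamma) = \begin{cases} u(e_\alpha(\gamma)) & \quad e_\alpha(\gamma) < \lh(u) \\ 2 & \quad \text{otherwise.} \end{cases}$$
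Each $t_\alpha$ is injective.

Let $A \in \CX_\xi$ and let $\langle r_\alpha : \alpha < \omega_1\rangle$ be a generator for $A$ of size $\xi(A)$. Then $t_\alpha(r_\alpha)$ is defined for a.e.\ $\alpha$. For $\gamma < \omega_1$, let $S_A(\gamma)$ be the value taken by $t_\alpha(r_\alpha)(\gamma)$ for a.e.\ $\alpha$. By Fact \ref{uniqueness}, $S_A$ does not depend on the choice of the generator. By normality, $t_\alpha(r_\alpha) = S_A \rest \alpha$ for a.e.\ $\alpha$, since otherwise the first point of disagreement would be constant almost everywhere.

By (G2), there is therefore an infinite $\alpha$ such that $u = t_\alpha^{-1}(S_A \rest \alpha)$ exists and $A \setminus \alpha \in \Def(u)$. Take the least such $\alpha$, and let $\zeta < \omega_1$ be the least index of $A \setminus \alpha$ in the enumeration of $\Def(u)$. The tuple $(\alpha, A \cap \alpha, u, \zeta)$ is a function of $A$ and determines $A$. The set of all such tuples injects into $\CB$.
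\end{proof}

The injection just defined depends on the choice of $\langle e_\alpha : \omega \leq \alpha < \omega_1\rangle$. Theorem \ref{large sets} below implies that these injections cannot be chosen simultaneously for all $\xi$.

\begin{fact}\label{no perfect subset}
If $\pow(\omega_1)$ injects into $\CX$, then $\pow(\omega_1)$ injects into $\CB$.
\end{fact}

\begin{proof}
Let $\Psi : \pow(\omega_1) \rightarrow \CX$ be an injection. Apply Fact \ref{monotonicity} to $\Lambda(f) = \xi(\Psi(\ran(f)))$, and let $e$ be the increasing enumeration of the resulting club $C$. For $B \subseteq \omega_1$ with characteristic function $\chi_B$, let
$$f_B(i) = e(\omega \cdot (2 \cdot i + \chi_B(i)) + \omega).$$
Each $f_B$ belongs to $[C]^{\omega_1}_*$ and is pointwise at most $f_{\omega_1}$. Distinct sets $B$ give functions with distinct ranges. Hence $B \mapsto \Psi(\ran(f_B))$ injects $\pow(\omega_1)$ into $\CX_\xi$, where $\xi = \Lambda(f_{\omega_1})$. Now apply Fact \ref{pieces are small}.
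\end{proof}

\section{Self-Generating Sets from Turing Degrees}\label{section construction}

In this section, $M$ ranges over the models $M_x$ for $x \in \reals$. Every construction will depend on $M$ alone and not on the choice of $x$. The first fact is a form of Vop\v{e}nka's theorem (\cite{Jech} Theorem 15.46).

\begin{fact}\label{vopenka}
There is a formula without parameters which defines in each $M$ a string $r^M \in \CB$ of nonzero limit length such that the following hold.

\noindent (1) $M$ is a set generic extension of $L_{\omega_1}[r^M]$.

\noindent (2) Every subset of $\omega_1$ which is definable over $M$ from ordinal parameters belongs to $\Def(r^M)$.
\end{fact}

\begin{proof}
Work in $M$. Let $U$ be the set of reals $u$ with $V = L[u]$. Let $\langle O_i : i < \theta\rangle$ list the nonempty ordinal definable subsets of $U$ in their canonical order. Let $\mathbb{O}$ be $\theta$, partially ordered by putting $i$ below $j$ when $O_i \subseteq O_j$. Let $R = \{(i,n) : (\forall u \in O_i)(u(n) = 1)\}$. Using the G\"odel pairing function, code $\mathbb{O}$ and $R$ by a binary string $r^M$ of nonzero limit length. Let $N = L_{\omega_1}[r^M]$. Then $N \subseteq \HOD^M$.

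For $u \in U$, let $G_u = \{i : u \in O_i\}$. This is a filter on $\mathbb{O}$. If $D \in N$ is dense in $\mathbb{O}$, then $U \setminus \bigcup_{i \in D} O_i$ is ordinal definable in $M$, and so it is empty by density. Thus $G_u$ is generic over $N$. Since $u(n) = 1$ if and only if $(i,n) \in R$ for some $i \in G_u$, one has $u \in N[G_u]$. Therefore $N[G_u] = M$. This proves (1).

Every condition of $\mathbb{O}$ belongs to some $G_u$. It follows that, for a formula $\varphi$ and ordinals $\bar\gamma$, $M \models \varphi(\bar\gamma)$ if and only if every condition forces $\varphi(\bar\gamma)$ over $N$. The definability of forcing gives (2).
\end{proof}

\begin{definition}\label{blocks}
For infinite $\alpha < \omega_1$, let $r^M_\alpha = r^{M[G]}$, where $G$ is $\Coll(\omega,\alpha)$-generic over $M$. By the weak homogeneity of the collapse, this string does not depend on $G$, and the map $\alpha \mapsto r_\alpha^M$ is definable over $M$.

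For infinite $s < \omega_1$, let $\langle \kappa_\iota(s) : \iota < \omega_1\rangle$ be the increasing enumeration of the cardinals of $M$ above $s$. For a nonzero limit ordinal $\alpha < \omega_1$, define the block $\langle b_\alpha(\eta) : \eta < \lh(r_\alpha^M)\rangle$ by recursion. Let $s_\alpha(\eta) = \sup(\{\alpha\} \cup \{b_\alpha(\eta') : \eta' < \eta\})$ and
$$b_\alpha(\eta) = \begin{cases} \kappa_\omega(s_\alpha(\eta)) & \quad r^M_\alpha(\eta) = 0 \\ \kappa_\alpha(s_\alpha(\eta)) & \quad r^M_\alpha(\eta) = 1. \end{cases}$$
Let $\alpha^*$ be the supremum of the block. The block lies in the open interval $(\alpha,\alpha^*)$.

For a nonzero limit ordinal $\delta < \omega_1$, let $D^M_\delta$ be the club obtained by starting at $\delta$, iterating $\alpha \mapsto \alpha^*$, and taking suprema at limit stages. Let
$$T^M_\delta = \{b_\alpha(\eta) : \alpha \in D^M_\delta \wedge \eta < \lh(r^M_\alpha)\}.$$

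A stem is a bounded subset $a$ of $\omega_1$. Let $\delta(a)$ be the least nonzero limit ordinal $\delta$ with $a \subseteq \delta$. For a stem $a$ and a real $x$, define
$$A(a,x) = a \cup T^{M_x}_{\delta(a)} \qquad \text{and} \qquad T(x) = A(\emptyset,x) = T^{M_x}_\omega.$$
\end{definition}

The functions $x \mapsto A(a,x)$ are Turing invariant. The set $T^M_\delta$ is definable over $M$ from $\delta$. Each of its elements is an uncountable limit cardinal of $M$ which is strictly greater than the supremum of the smaller elements. If $\alpha \in D^M_\delta$, then $T^M_\delta \setminus \alpha = T^M_\alpha$. If also $\alpha > \delta$, then $T^M_\delta \cap \alpha$ is cofinal in $\alpha$.

\begin{fact}\label{invariance}
If $\delta < \omega_1$ is a nonzero limit ordinal and $g$ is $\Coll(\omega,\delta)$-generic over $M$, then $T^{M[g]}_\delta = T^M_\delta$.
\end{fact}

\begin{proof}
The models $M$ and $M[g]$ have the same cardinals above $\delta$. For $\alpha \geq \delta$, the product $\Coll(\omega,\delta) \times \Coll(\omega,\alpha)$ is forcing equivalent to $\Coll(\omega,\alpha)$. Hence $r_\alpha^{M[g]} = r_\alpha^M$. The definition of $T_\delta^M$ uses only these cardinals and these strings.
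\end{proof}

\begin{fact}\label{examples}
For every stem $a$ and every real $x$, $A(a,x) \in \CX$.
\end{fact}

\begin{proof}
Let $M = M_x$, $A = A(a,x)$, and $D = D^M_{\delta(a)}$. Let $r_\alpha = r^M_\alpha$ for infinite $\alpha$, and let $r_\alpha = \emptyset$ for finite $\alpha$. It will be shown that this sequence is a generator for $A$.

For (G2), let $\alpha \in D$ and let $G$ be $\Coll(\omega,\alpha)$-generic over $M$. By Fact \ref{invariance}, $A \setminus \alpha = T^M_\alpha = T^{M[G]}_\alpha$. This set is definable over $M[G]$ from $\alpha$. By Fact \ref{vopenka}, it belongs to $\Def(r^{M[G]}) = \Def(r_\alpha)$.

For (G1), suppose $h(\alpha) < \lh(r_\alpha)$ for a.e.\ $\alpha$. For a.e.\ $\alpha$, one has $\alpha \in D$ and hence $A_\alpha(h(\alpha)) = b_\alpha(h(\alpha))$. Write $s(\alpha)$ for $s_\alpha(h(\alpha))$.

If $r_\alpha(h(\alpha)) = 0$ almost everywhere, then $G(\alpha,n) = \kappa_n(s(\alpha))$ witnesses uniform cofinality $\omega$ almost everywhere.

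Otherwise, $A_\alpha(h(\alpha)) = \sup_{\iota < \alpha} \kappa_\iota(s(\alpha))$ almost everywhere. Suppose some $G$ witnessed uniform cofinality $\omega$ almost everywhere. For each $n$ and a.e.\ $\alpha$, there is a least $\iota < \alpha$ with $G(\alpha,n) < \kappa_\iota(s(\alpha))$. By normality, this $\iota$ has a constant value $\iota_n$ almost everywhere. Let $\iota_\omega = \sup_n \iota_n$. By countable completeness, for a.e.\ $\alpha > \iota_\omega$,
$$\sup_n G(\alpha,n) \leq \kappa_{\iota_\omega}(s(\alpha)) < A_\alpha(h(\alpha)).$$
This is a contradiction.
\end{proof}

\section{An Intermediate Cardinality}\label{section game}

The next theorem diagonalizes over all stems. Suppose that a property holds for each stem when the tail comes from a sufficiently high Turing degree. Then a single set $T(x)$ has the property along a club of its own initial segments.

\begin{theorem}\label{diagonal}
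Let $P$ be a set of pairs. Suppose that for every stem $a$, $(a,A(a,y)) \in P$ for a cone of $y$. Then for a cone of $x$, $(T(x) \cap \delta, T(x)) \in P$ for all $\delta \in D^{M_x}_\omega \setminus \{\omega\}$.
\end{theorem}

\begin{proof}
Consider the following game on $\omega$. Player 1 produces a real which recursively codes a triple $(w, \langle u_n : n \in \omega\rangle, x)$. Player 2 produces a real which recursively codes a pair $(v,y)$.

Regard $w$ as a binary relation on $\omega$. Say that $n$ has rank $j$ in $w$ if $w$ is a linear ordering of a subset of $\omega$ containing $n$ and the $w$-predecessors of $n$ are wellordered in type $j$. Define a partial function $c$ by setting $c(j) = \ot(u_n)$ if $n$ has rank $j$ in $w$ and $u_n \in \WO$. For fixed $n$, $j$, and $\gamma$, the conditions ``$n$ has rank $j$ in $w$'' and ``$c(j) = \gamma$'' are Borel. Let $d$ be the partial function $f_v$ from Fact \ref{coding}.

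Since $\dom(c)$ is countable, there is a least $j_0 < \omega_1$ which is not in $\dom(c) \cap \dom(d)$. The winner is decided as follows.

\noindent (i) If $j_0 \in \dom(c)$, then Player 1 wins.

\noindent (ii) If $j_0 \notin \dom(c)$ and $w$ is not a wellordering of type $j_0$, then Player 2 wins.

\noindent (iii) Otherwise, the outcome of the run is the stem
$$a = \Big\{\sup_{k \in \omega} \max\{c(\omega \cdot i + k), d(\omega \cdot i + k)\} : \omega \cdot i + \omega \leq j_0\Big\},$$
and Player 2 wins if and only if $(a, A(a, x \oplus y)) \in P$.

\medskip
Claim 1: Player 1 does not have a winning strategy.

Suppose $\sigma$ is one. Consider a run according to $\sigma$ in which $j \subseteq \dom(d)$ and some $n$ has rank $j$ in $w$. Then $j \in \dom(c)$. For if not, then $j_0 \leq j$ and $j_0 \notin \dom(c)$. Since Player 1 wins, $w$ is a wellordering of type $j_0$, and so nothing has rank $j$.

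For $j,\gamma < \omega_1$, let $S_{j,\gamma}$ be the set of reals which occur as $u_n$ in some run according to $\sigma$ in which $n$ has rank $j$ and $d(j')$ is defined and at most $\gamma$ for all $j' < j$. This set is $\analytic$, and it is contained in $\WO$ by the previous paragraph. Let $H(j,\gamma) < \omega_1$ be the least strict upper bound for the ordertypes of its elements.

Let $f$ be the increasing enumeration of the club of nonzero limit ordinals closed under $H$. Fix $v$ with $f_v = f$. Let $y$ be any real, and let Player 2 play $(v,y)$ against $\sigma$. Since $d = f$ is total and Player 1 wins, case (iii) applies. For $j < j_0$,
$$c(j) < H(j,f(j)) < f(j+1).$$
Hence the outcome is $\{f(\omega \cdot i + \omega) : \omega \cdot i + \omega \leq j_0\}$.

As $y$ varies, the reals $w$ produced by $\sigma$ form a $\analytic$ subset of $\WO$. So $j_0$ is bounded, and only countably many stems occur as outcomes. Choose $y$ so that $(a,A(a,z)) \in P$ for each of these stems $a$ and all $z \geq_T y$. Player 2 wins against $\sigma$ by playing $(v,y)$. This proves Claim 1.

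\medskip
By $\mathsf{AD}$, Player 2 has a winning strategy $\tau$. In a run according to $\tau$, if $j + 1 \subseteq \dom(c)$, then $j \in \dom(d)$, since otherwise case (i) would apply. For $j,\gamma < \omega_1$, consider the runs according to $\tau$ in which $c(j')$ is defined and at most $\gamma$ for all $j' \leq j$. The reals $v$ occurring in these runs form a $\analytic$ set. By Fact \ref{coding}, the values $d(j)$ in these runs have a least strict upper bound $H'(j,\gamma) < \omega_1$.

By Fact \ref{domination}, for a cone of $x$, $\tau \leq_T x$ and every uncountable cardinal of $M_x$ is closed under $H'$. Fix such an $x$ and let $M = M_x$. Let $\delta \in D^M_\omega \setminus \{\omega\}$ and $a = T(x) \cap \delta$. Note that $a \in M$ and $\delta(a) = \delta$.

\medskip
Claim 2: $(a,T(x)) \in P$.

Let $\langle a_i : i < \lambda\rangle$ be the increasing enumeration of $a$. Let $g$ be $\Coll(\omega,\delta)$-generic over $M$. In $M[g]$, the ordinals $\delta$ and $\omega \cdot \lambda$ are countable. Working in $M[g]$, choose $c : \omega \cdot \lambda \rightarrow \delta$ so that, for each $i < \lambda$, the sequence $\langle c(\omega \cdot i + k) : k \in \omega\rangle$ is strictly increasing with supremum $a_i$. Still in $M[g]$, choose a wellordering $w$ of type $\omega \cdot \lambda$ and reals $u_n$ which code $c$ as in the rules of the game. Choose a real $x'$ with $M_{x'} = M[g]$.

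Let Player 1 play $(w,\langle u_n : n \in \omega\rangle,x')$, and let $(v,y)$ be the response of $\tau$. Then $d$ is defined on $\omega \cdot \lambda$. So $j_0 = \omega \cdot \lambda$ and case (iii) applies.

Fix $i < \lambda$ and $j = \omega \cdot i + k$ with $k \in \omega$. Since $a_i > \sup_{i' < i} a_{i'}$, there is a $\gamma < a_i$ with $c(j') \leq \gamma$ for all $j' \leq j$. Since $a_i$ is an uncountable cardinal of $M$ and $i < a_i$, also $j < a_i$. Therefore $d(j) < H'(j,\gamma) < a_i$. It follows that the outcome of this run is exactly $a$.

Both $\tau$ and the play of Player 1 belong to $M[g]$. Hence $y \in M[g]$ and $M_{x' \oplus y} = M[g]$. By Fact \ref{invariance},
$$A(a,x' \oplus y) = a \cup T^{M[g]}_\delta = a \cup T^M_\delta = T(x).$$
Since $\tau$ is winning, $(a,T(x)) \in P$. This proves Claim 2 and the theorem.
\end{proof}

\begin{definition}\label{large}
A set $Z \subseteq \pow(\omega_1)$ is large if $T(x) \in Z$ for a cone of $x$.

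Let $q : \pow(\omega_1) \rightarrow \CB$. A stem $a$ is $q$-stable if $y \mapsto q(A(a,y))$ is constant on a cone. In this case, $q_a$ denotes the constant value.
\end{definition}

By Fact \ref{examples}, $\CX$ is large. The intersection of two large sets is large.

\begin{fact}\label{continuity}
Let $q : \pow(\omega_1) \rightarrow \CB$. For a cone of $x$, there is a $\delta < \omega_1$ such that $a = T(x) \cap \delta$ is $q$-stable and $q(T(x)) = q_a$.
\end{fact}

\begin{proof}
Let $P$ be the set of pairs $(a,A)$ such that either $\lh(q(A)) \geq \delta(a)$, or else $a$ is $q$-stable and $q(A) = q_a$. By Fact \ref{standard} (4), if $a$ is not $q$-stable, then $\lh(q(A(a,y))) \geq \delta(a)$ for a cone of $y$. So $P$ satisfies the hypothesis of Theorem \ref{diagonal}. For $x$ in the resulting cone, take $\delta \in D^{M_x}_\omega \setminus \{\omega\}$ with $\delta > \lh(q(T(x)))$. Since $\delta(T(x) \cap \delta) = \delta$, the second alternative must hold.
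\end{proof}

\begin{theorem}\label{large sets}
No large set injects into $\ON \times \CB$.
\end{theorem}

\begin{proof}
Suppose $Z$ is large and $A \mapsto (o(A),p(A))$ injects $Z$ into $\ON \times \CB$. Define $q(A) = \langle 1 \rangle {}^\frown p(A)$ for $A \in Z$, and $q(A) = \emptyset$ for $A \notin Z$. By Fact \ref{continuity}, there is a $q$-stable stem $a$ with $q_a \neq \emptyset$. Let $K$ be a cone on which $q(A(a,y)) = q_a$, and let $W = \{A(a,y) : y \in K\}$. Then $W \subseteq Z$ and $p$ is constant on $W$. So $o$ is injective on $W$, and $W$ is wellorderable.

For $A \in W$, let $\rho(A) = [\alpha \mapsto A_\alpha(0)]_\mu$. If $A = A(a,y)$, then $A_\alpha(0) > (\alpha^+)^{M_y}$ for all $\alpha \in D^{M_y}_{\delta(a)}$. By Fact \ref{domination}, $\rho[W]$ is unbounded in $\omega_2$. Since $\omega_2$ is regular and $W$ is wellorderable, $\omega_2$ injects into $W \subseteq \pow(\omega_1)$. This contradicts Fact \ref{standard} (3).
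\end{proof}

For the rest of the paper, let $\xi_0 = \xi(T(\bar{0}))$, where $\bar{0}$ is the constant zero real. Thus $\CX_{\xi_0} \neq \emptyset$.

\begin{theorem}\label{main}
$(\mathsf{ZF + AD})$ There is a set $\CX \subseteq \pow(\omega_1)$ with $|[\omega_1]^{<\omega_1}| < |\CX| < |\pow(\omega_1)|$. Moreover, $\CX$ is an increasing union of $\omega_2$ many sets in bijection with $[\omega_1]^{<\omega_1}$, and $\CX$ does not inject into $\ON \times [\omega_1]^{<\omega_1}$.
\end{theorem}

\begin{proof}
Let $\CX$ be the set of self-generating sets. It is the increasing union of the sets $\CX_\xi$ for $\xi_0 \leq \xi < \omega_2$. By Fact \ref{absorption} and Fact \ref{pieces are small}, each of these is in bijection with $\CB$. Since $\CX$ is large, Theorem \ref{large sets} shows that $\CX$ does not inject into $\ON \times \CB$. In particular, $|\CB| < |\CX|$.

If $\pow(\omega_1)$ injected into $\CX$, then by Fact \ref{no perfect subset}, $\pow(\omega_1)$ would inject into $\CB$. Then its subset $\CX$ would inject into $\CB$, which has just been ruled out. So $|\CX| < |\pow(\omega_1)|$.
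\end{proof}

\section{Long Chains and Incomparable Cardinalities}\label{section chains}

\begin{definition}\label{weights}
A weight is a function $F : \CB \rightarrow \omega_2$. For a weight $F$, let
$$Y(F) = \{(p,A) \in \CB \times \CX : \xi(A) \leq F(p)\}.$$
A weight $F$ is real if $F(p) = \xi_0$ for all $p \in \CB \setminus \reals$.
\end{definition}

By Fact \ref{absorption}, $Y(F)$ injects into $\CX$. If all values of $F$ are at least $\xi_0$, then $\CB$ injects into $Y(F)$. The next two facts use only $\mathsf{ZF + AD}$.

\begin{fact}\label{bounded weights}
Let $F$ be a weight and $q : \pow(\omega_1) \rightarrow \CB$. There is a $\xi < \omega_2$ such that $\{A : F(q(A)) \leq \xi\}$ is large.
\end{fact}

\begin{proof}
For $f \in [\omega_1]^{\omega_1}_*$, let $\Lambda(f)$ be the supremum of the ordinals $F(q_a)$, where $a$ ranges over the $q$-stable stems of the form $f[\lambda]$ with $\lambda < \omega_1$. Then $\Lambda(f) < \omega_2$. Let $C$ be a club given by Fact \ref{monotonicity} for $\Lambda$, and let $e$ be its increasing enumeration. For $\delta < \omega_1$, define $g_\delta \in [C]^{\omega_1}_*$ by $g_\delta(i) = e(\delta + \omega \cdot i + \omega)$. Let $\xi = \sup_{\delta < \omega_1} \Lambda(g_\delta)$. Then $\xi < \omega_2$.

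By Fact \ref{domination} and Fact \ref{continuity}, for a cone of $x$, $T(x) \subseteq C$ and $q(T(x)) = q_a$ for some $q$-stable stem $a = T(x) \cap \delta$. Fix such $x$, $a$, and $\delta$, and let $\langle a_i : i < \lambda\rangle$ enumerate $a$ in increasing order. Define $f(i) = a_i$ for $i < \lambda$ and $f(i) = g_\delta(i)$ for $i \geq \lambda$. Each $a_i$ is a limit ordinal above the supremum of the earlier ones, and $\lambda$ is countable. Hence $f \in [C]^{\omega_1}_*$. Also $f$ is pointwise at most $g_\delta$. Therefore
$$F(q(T(x))) = F(q_a) \leq \Lambda(f) \leq \Lambda(g_\delta) \leq \xi. \qedhere$$
\end{proof}

\begin{fact}\label{weights are not large}
If $F$ is a weight, then no large set injects into $\ON \times Y(F)$. In particular, $|Y(F)| < |\CX|$.
\end{fact}

\begin{proof}
Suppose $Z$ is large and $\Phi : Z \rightarrow \ON \times Y(F)$ is an injection. For $A \in Z$, let $q(A)$ be the $\CB$-coordinate of $\Phi(A)$. For $A \notin Z$, let $q(A) = \emptyset$. Take $\xi$ from Fact \ref{bounded weights}. Then $\Phi$ injects the large set $\{A \in Z : F(q(A)) \leq \xi\}$ into $\ON \times \CB \times \CX_\xi$. By Fact \ref{pieces are small}, this contradicts Theorem \ref{large sets}.
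\end{proof}

From now on, assume also that $V = L(J,\reals)$ for a set of ordinals $J$. The parameter $J$ will be suppressed, so that $\OD_p$ means ordinal definable from $J$ and $p$. Every set is $\OD_x$ for some real $x$, and hence for a cone of $x$.

There is a sequence of surjections $\pi_\beta : \reals \rightarrow \beta$, for $0 < \beta < \Theta$. Namely, let $\pi_\beta(x \oplus y)$ be the value at $y$ of the least $\OD_x$ surjection of $\reals$ onto $\beta$ if there is one, and $0$ otherwise.

\begin{fact}\label{no definable injection}
Let $Z \subseteq \CX$ be large, $F$ be a weight, and $p \in \CB$. There is a $\xi$ with $\xi_0 \leq \xi < \omega_2$ such that no injection of $Z \cap \CX_\xi$ into $Y(F)$ is $\OD_p$.
\end{fact}

\begin{proof}
Suppose not. For each such $\xi$, let $\Phi_\xi$ be the least $\OD_p$ injection of $Z \cap \CX_\xi$ into $Y(F)$. Send $A \in Z$ to $(\xi,\Phi_\xi(A))$, where $\xi = \max\{\xi_0,\xi(A)\}$. This injects $Z$ into $\omega_2 \times Y(F)$, contrary to Fact \ref{weights are not large}.
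\end{proof}

\begin{definition}\label{jump}
For a weight $F$ and a real $x$, let $F^+(x)$ be the least $\xi \geq \xi_0$ such that no injection of $\CX_\xi$ into $Y(F)$ is $\OD_x$. By Fact \ref{no definable injection}, $F^+(x) < \omega_2$.
\end{definition}

\begin{fact}\label{jump is strict}
If $F$ and $G$ are weights and $G(x) \geq F^+(x)$ for a cone of $x$, then $Y(G)$ does not inject into $Y(F)$.
\end{fact}

\begin{proof}
Suppose $\Phi$ is such an injection. Choose $x$ in the cone so that $\Phi$ is $\OD_x$. Then $A \mapsto \Phi(x,A)$ is an $\OD_x$ injection of $\CX_{F^+(x)}$ into $Y(F)$. This contradicts the definition of $F^+(x)$.
\end{proof}

\begin{fact}\label{no new reals}
Let $p \in \CB$ and let $\Gamma$ be a Turing invariant $\OD_p$ function on $\reals$. For a cone of $y$, every $\OD_{p,\Gamma(y)}$ real is $\OD_p$.
\end{fact}

\begin{proof}
Otherwise, for a cone of $y$, there is a least real $u(y)$ in the canonical wellordering of $\OD_{p,\Gamma(y)}$ which is not $\OD_p$. The function $u$ is Turing invariant and $\OD_p$. It is constant on a cone, and its constant value is $\OD_p$. This is a contradiction.
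\end{proof}

\begin{fact}\label{nonreal weight}
There is a weight $F_*$, with all values at least $\xi_0$, such that $Y(F_*)$ does not inject into $Y(G)$ for any real weight $G$.
\end{fact}

\begin{proof}
For $p \in \CB$, let $Z_p$ be the set of $A \in \CX$ such that every $\OD_{p,A}$ real is $\OD_p$. By Fact \ref{no new reals} applied to $\Gamma = T$, $Z_p$ is large. Let $\eta(p) = [\alpha \mapsto (\alpha^+)^{L[p]}]_\mu$. Define $F_*(p)$ to be the least $\xi \geq \xi_0$ such that no injection of $Z_p \cap \CX_\xi$ into $\CB \times \CX_{\eta(p)}$ is $\OD_p$. This exists by Fact \ref{no definable injection}, applied to the constant weight with value $\eta(p)$.

Suppose $G$ is a real weight and $\Phi : Y(F_*) \rightarrow Y(G)$ is an injection. Choose a real $x$ so that $\Phi$ is $\OD_x$. There are only countably many $\OD_x$ reals, because they form a wellorderable set. So there is a $\xi^*$ with $\xi_0 \leq \xi^* < \omega_2$ such that $G(z) \leq \xi^*$ for every $\OD_x$ real $z$.

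For $y \geq_T x$, let $p(y) = x {}^\frown r^{M_y}$. Then $L_{\omega_1}[r^{M_y}] \subseteq L_{\omega_1}[p(y)] \subseteq M_y$. By Fact \ref{vopenka} (1), these three models have the same cardinals above some countable ordinal. By Fact \ref{domination}, $\eta(p(y)) \geq \xi^*$ for a cone of $y$. By Fact \ref{no new reals} applied to $\Gamma(y) = r^{M_y}$, every $\OD_{p(y)}$ real is $\OD_x$ for a cone of $y$. Fix $y$ in both cones and let $p = p(y)$.

Let $A \in Z_p \cap \CX_{F_*(p)}$ and $\Phi(p,A) = (z,A')$. If $z \notin \reals$, then $G(z) = \xi_0$. If $z \in \reals$, then $z$ is $\OD_{p,A}$, hence $\OD_p$, hence $\OD_x$. In both cases, $\xi(A') \leq G(z) \leq \xi^* \leq \eta(p)$. Thus $A \mapsto \Phi(p,A)$ is an $\OD_p$ injection of $Z_p \cap \CX_{F_*(p)}$ into $\CB \times \CX_{\eta(p)}$. This contradicts the definition of $F_*(p)$.
\end{proof}

\begin{theorem}\label{chains}
Assume $\mathsf{ZF + AD}$ and $V = L(J,\reals)$ for a set of ordinals $J$. There are sets $Y_\beta$, for $\beta < \Theta$, and $Y_*$, all of cardinality strictly between $[\omega_1]^{<\omega_1}$ and $\CX$, such that $|Y_\gamma| < |Y_\beta|$ whenever $\gamma < \beta < \Theta$, and $|Y_*|$ is incomparable with every $|Y_\beta|$.
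\end{theorem}

\begin{proof}
Let $F_*$ be given by Fact \ref{nonreal weight}. Define real weights $F_\beta$ by recursion on $\beta < \Theta$. For $x \in \reals$, let $F_0(x) = F_*^+(x)$. For $\beta > 0$, let
$$F_\beta(x) = \sup\big(\{F_*^+(x)\} \cup \{F_{\pi_\beta(w)}(y),\, F^+_{\pi_\beta(w)}(y) : w,y \leq_T x\}\big).$$
This is the supremum of a countable subset of $\omega_2$, so it is below $\omega_2$. Let $Y_\beta = Y(F_\beta)$ and $Y_* = Y(F_*)$.

Suppose $\gamma < \beta$, and fix $w$ with $\pi_\beta(w) = \gamma$. Then $F_\beta(y \oplus w) \geq F_\gamma(y)$ for all reals $y$. So $Y_\gamma$ injects into $Y_\beta$ by the map which sends $(p,A)$ to $(p \oplus w,A)$ when $p \in \reals$ and fixes $(p,A)$ otherwise. Also $F_\beta(x) \geq F_\gamma^+(x)$ for all $x \geq_T w$. By Fact \ref{jump is strict}, $Y_\beta$ does not inject into $Y_\gamma$.

Since $F_\beta(x) \geq F_*^+(x)$ for all reals $x$, Fact \ref{jump is strict} shows that $Y_\beta$ does not inject into $Y_*$. By Fact \ref{nonreal weight}, $Y_*$ does not inject into $Y_\beta$.

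All the weights used have values at least $\xi_0$, so $\CB$ injects into $Y_*$ and into each $Y_\beta$. None of these sets injects into $\CB$, since that would make $Y_*$ comparable with some $Y_\beta$. By Fact \ref{weights are not large}, all of them are strictly below $\CX$.
\end{proof}

The proof of Theorem \ref{chains} depends on every set being ordinal definable from $J$ and a real. This leaves the following questions.

\begin{question}
Under $\mathsf{ZF + DC + AD_\reals}$, is there more than one cardinality strictly between $[\omega_1]^{<\omega_1}$ and $\pow(\omega_1)$?
\end{question}

\begin{question}
Under $\mathsf{ZF + AD^+}$, is every subset of $\pow(\omega_1)$ comparable in cardinality with $[\omega_1]^{<\omega_1}$? Is there a largest cardinality strictly below $\pow(\omega_1)$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Chan-OD}
W.~Chan, \emph{Ordinal definability and combinatorics of equivalence relations}, J. Math. Log. \textbf{19} (2019). arXiv:1711.04353.

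\bibitem{Chan-intro}
W.~Chan, \emph{An introduction to combinatorics of determinacy}, Trends in Set Theory, Contemp. Math., vol.~752, Amer. Math. Soc., 2020. arXiv:1906.04344.

\bibitem{Chan-size}
W.~Chan, \emph{The size of a set from the size of its countable power set}, Pacific J. Math. \textbf{344} (2026), no.~1, 219--239.

\bibitem{CJ-unions}
W.~Chan and S.~Jackson, \emph{Cardinality of wellordered disjoint unions of quotients of smooth equivalence relations}, Ann. Pure Appl. Logic \textbf{172} (2021). arXiv:1903.03902.

\bibitem{CJ-first}
W.~Chan and S.~Jackson, \emph{Definable combinatorics at the first uncountable cardinal}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{CJ-codes}
W.~Chan and S.~Jackson, \emph{Applications of infinity-Borel codes to definability and definable cardinals}, Fund. Math. (2024).

\bibitem{CJT-size}
W.~Chan, S.~Jackson, and N.~Trang, \emph{The size of the class of countable sequences of ordinals}, Trans. Amer. Math. Soc. \textbf{375} (2022).

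\bibitem{CJT-ae}
W.~Chan, S.~Jackson, and N.~Trang, \emph{Almost everywhere behavior of functions according to partition measures}, Forum Math. Sigma \textbf{12} (2024), e16.

\bibitem{Jackson}
S.~Jackson, \emph{Structural consequences of AD}, Handbook of Set Theory, Springer, 2010, pp.~1753--1876.

\bibitem{Jech}
T.~Jech, \emph{Set Theory}, third millennium edition, Springer, 2003.

\bibitem{Woodin}
W.~H.~Woodin, \emph{The cardinals below $|[\omega_1]^{<\omega_1}|$}, Ann. Pure Appl. Logic \textbf{140} (2006), 161--232.

\end{thebibliography}

\end{document}
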